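\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ii}{\mathrm{i}}

\title{Sharp Bounds for Polyhedral Realization with Isosceles Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that, after sufficiently many iterations of the Kleetope operation on a triangulation, every convex realization of the result has a scalene face. We prove that three iterations always suffice, and that two do not. The second Kleetope of an $n$-vertex triangulation has at least $2n-13$ scalene faces in every convex realization, and this bound is tight up to an additive constant. We also settle two problems left open by Eppstein. Some $n$-vertex triangulations need $\Omega(n)$ distinct edge lengths in every convex realization. On the other hand, without convexity there is no obstruction to isosceles faces at all: every triangulation is the graph of a non-self-crossing polyhedron whose faces are isosceles triangles.
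\end{abstract}

\section{Introduction}

A \emph{polyhedral graph} is a 3-vertex-connected planar graph, and a \emph{triangulation} is one whose faces are all triangles. A \emph{realization} of a triangulation is a non-self-crossing polyhedron in $\mathbb{R}^3$ with the same vertices, edges, and faces, in which no two adjacent faces are coplanar. Steinitz's theorem provides every triangulation with a convex realization~\cite{Ste}, but says nothing about the shapes of its faces. A realization is \emph{isosceles} if each face has at least two sides of equal length.

Malkevitch~\cite{Mal} and Gr\"unbaum~\cite{Gru} found triangulations that cannot be realized convexly with congruent isosceles faces. Malkevitch later asked whether isosceles faces are always possible when they need not be congruent. Eppstein~\cite{Epp} gave a negative answer using the \emph{Kleetope} $KG$ of a polyhedral graph $G$, which has a new vertex inside each face, joined to the vertices of that face. His main theorem states that there is an integer $j$, left unspecified, such that $K^jP$ has no convex isosceles realization for any triangulation $P$. He also showed that Kleetopes of triangulations do have non-convex isosceles realizations. He asked for a triangulation with no isosceles realization of any kind, and asked whether a bounded number of edge lengths is always enough for a convex realization. We know of no later progress on these questions. Recent related work treats congruent faces: Georgiou~\cite{Geo} determines how many copies of a given triangle are needed to form a convex polyhedron, and Doyle and Ellison~\cite{DoyEll} study equilateral realizations of triangulations of maximum degree six.

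We prove the following results:
\begin{itemize}
\item If $P$ is a triangulation with $n$ vertices, every convex realization of $K^2P$ has at least $2n-13$ scalene faces (Theorem~\ref{thm:count}). For each $n\ge 8$ there is an example with at most $2n-4$.
\item The least value of $j$ in Eppstein's theorem is exactly three (Theorem~\ref{thm:three}). Two iterations suffice when $n\ge 7$, which gives 47-vertex triangulations with no convex isosceles realization, and they fail when $n\le 5$. We do not determine whether two iterations suffice for the two triangulations with $n=6$.
\item There are $n$-vertex triangulations whose convex realizations all have $\Omega(n)$ distinct edge lengths (Theorem~\ref{thm:lengths}). As there are only $3n-6$ edges, this order of growth is optimal.
\item Every triangulation has an isosceles realization, not necessarily convex (Theorem~\ref{thm:nonconvex}).
\end{itemize}

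\section{Preliminaries}

\subsection{Kleetopes and stacking}

To \emph{stack} a vertex on a face of a triangulation is to add a vertex adjacent to the three vertices of that face. Suppose that $Q$ is a convex realization of a graph obtained from a triangulation $P$ by repeated stacking, such as $K^jP$. Deleting the stacked vertices in reverse order and taking convex hulls gives convex realizations of all the intermediate graphs, and finally of $P$. Thus $Q$ is built from a convex polyhedron, which we also call $P$, by gluing on one tetrahedron at a time. The triangles \emph{over} a face $F$ of $P$ are $F$ itself and all the triangles created, at any stage, by subdividing it.

In our constructions we use the standard fact that two convex polyhedra glued along a common face form a convex polyhedron, having all their other faces as its faces, provided that their dihedral angles sum to less than $\pi$ at each edge of the common face.

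\subsection{Normal vectors}

For each triangle $T$ that is a face at some stage in building $Q$, let $n_T$ be its outward unit normal at that stage. For each edge $e$ of $Q$, fix a supporting plane that meets $Q$ only in $e$, and let $m_e$ be its outward unit normal. At every stage at which $e$ exists, $m_e$ lies in the interior of the great-circle arc between the normals of the two faces containing $e$. Stacking on one of these faces shortens the arc at that end. Hence:

\begin{observation}\label{obs:normals}
When a vertex is stacked on $T$, the normal of the new face through an edge $e$ of $T$ is a positive combination of $n_T$ and $m_e$. For each new edge $f$, the vector $m_f$ is a positive combination of the normals of the two new faces containing $f$.
\end{observation}

If $a,b,c$ are vectors along the three edges leaving a vertex of a tetrahedron, then projecting $b$ and $c$ onto the plane perpendicular to $a$ shows that the dihedral angle along $a$ is obtuse exactly when
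\begin{equation}\label{eq:dihedral}
(b\cdot c)\,|a|^2<(a\cdot b)(a\cdot c).
\end{equation}

\begin{lemma}\label{lem:two-obtuse}
If two of the dihedral angles at a vertex of a tetrahedron are obtuse, then at least two of the face angles at that vertex are obtuse.
\end{lemma}

\begin{proof}
Take $a,b,c$ to be unit vectors, with obtuse dihedrals along $a$ and $b$, and put $x=b\cdot c$, $y=a\cdot c$, and $z=a\cdot b$. Then $x<zy$ and $y<zx$. If $z\ge0$, these give $x<z^2x$ and $y<z^2y$, so $x$ and $y$ are negative. If $z<0$, their sum $(x+y)(1-z)<0$ shows that one of $x$ and $y$ is negative too.
\end{proof}

\section{Scalene faces in convex realizations}

As in~\cite{Epp}, our scalene faces come from shallow pyramids over obtuse triangles. Eppstein finds such a pyramid by iterating until some face has a nearly flat neighborhood. We need control at only one corner of the pyramid, and we show by counting that most corners of $P$ itself already provide this control.

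\subsection{Pyramids over obtuse triangles}

The following lemma takes the place of Lemma~2 of~\cite{Epp}, in which all three base dihedrals must be at most $\pi/3$.

\begin{lemma}\label{lem:cap}
Let $ABCX$ be a tetrahedron in which $\angle ACB$ is obtuse, the dihedral angles on the edges of $ABC$ are acute, and the dihedral angle on $AX$ is obtuse. Then one of the three faces containing $X$ is scalene.
\end{lemma}

\begin{proof}
Suppose that all three are isosceles. Place $A$ at the origin, scale so that $|B|=1$, and put $u=B\cdot C$ and $x=|X|$. Then $|C|^2<u<|C|$. Because the base dihedrals are acute, $X$ projects perpendicularly to an interior point $sB+tC$ of $ABC$, where $s,t>0$ and $s+t<1$. Therefore $0<C\cdot X=su+t|C|^2<u$. By \eqref{eq:dihedral} we have $ux^2<(B\cdot X)(C\cdot X)$, and so $x^2<B\cdot X$. This says that $\angle AXB$ is obtuse, so the equal sides of $XAB$ are $XA$ and $XB$. Consequently $B\cdot X=1/2$, and
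\begin{equation}\label{eq:cap}
\tfrac14<x^2<\tfrac12,\qquad 2ux^2<C\cdot X.
\end{equation}
We cannot have $XC=x$, since the circumcenter of $ABC$ is not interior to it. The faces $XAC$ and $XBC$ now leave three cases.
\begin{description}
\item[$XC=AC$.] Here $C\cdot X=x^2/2$, so $u<1/4$ by \eqref{eq:cap}. Then $XC^2=|C|^2<1/4$, whereas $BC^2=1-2u+|C|^2>1/2$. Thus $XC<XB<BC$, and $XBC$ is scalene.
\item[$AC=BC=x$.] Here $u=1/2$, so \eqref{eq:cap} gives $C\cdot X>x^2=|C|\,|X|$, which is impossible.
\item[$AC=x$ and $BC=XC$.] Here $C\cdot X=u-(1-x^2)/2$. Since $u<x$, \eqref{eq:cap} gives
\[1-x^2<2u(1-2x^2)<2x-4x^3.\]
The left side exceeds $1/2$. The right side equals $1/2$ at $x=1/2$ and decreases for larger $x$, so this too is impossible.\qedhere
\end{description}
\end{proof}

\subsection{Few corners are heavy}

A \emph{corner} of $P$ consists of a face $F$ and one of its vertices $v$. Let $e$ and $f$ be the edges of $F$ at $v$. The corner is \emph{heavy} if two of the vectors $n_F,m_e,m_f$ have negative inner product, and \emph{light} otherwise.

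\begin{lemma}\label{lem:heavy}
If $P$ has $n$ vertices, it has at most $2n+5$ heavy corners.
\end{lemma}

\begin{proof}
The outward unit normals of the planes supporting $P$ at $v$ form a convex spherical polygon, whose perimeter is less than $2\pi$. The points $m_e$ cut its boundary into paths, one for each corner at $v$, running from $m_e$ through $n_F$ to $m_f$. The path of a heavy corner is longer than $\pi/2$, so $v$ has at most three heavy corners.

Suppose that $\angle avb\ge\pi/2$ for two other vertices $a$ and $b$ of $P$. Then two perpendicular segments in $P$ start at $v$; take their directions as the first two coordinate axes. Every point of the spherical polygon has non-positive first and second coordinates. Two of its points can therefore have negative inner product only if their third coordinates have opposite signs. A linear function changes sign at most twice around a convex spherical polygon, so $v$ has at most two heavy corners.

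It follows that the vertices with three heavy corners determine only acute angles. Croft~\cite{Cro} proved that a set of points in $\mathbb{R}^3$ determining only acute angles has at most five members.
\end{proof}

\subsection{Light corners force scalene faces}

\begin{lemma}\label{lem:light}
Let the corner of $F$ at $v$ be light, and let $X$ be stacked on a triangle $T$ over $F$ that contains $v$. In the tetrahedron formed by $T$ and $X$, the dihedral angles on the two edges of $T$ at $v$ are acute, and the dihedral angle on $vX$ is obtuse.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:normals} and induction, every triangle over $F$ that contains $v$ has a normal of the form $\alpha n_F+\beta m_e+\gamma m_f$, with $\alpha>0$ and $\beta,\gamma\ge0$. Since the corner is light, any two such normals make an acute angle. The two base dihedrals are angles between such normals, and the dihedral on $vX$ is the supplement of one.
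\end{proof}

\begin{lemma}\label{lem:face}
In a convex realization of $K^2P$, if a face $F$ of $P$ has $h$ heavy corners, then at least $2-h$ of the nine faces that subdivide $F$ are scalene.
\end{lemma}

\begin{proof}
We may assume that $h\le1$. Write $F=ABC$, with light corners at $A$ and $B$, and let $E$ be the vertex stacked on $F$. By Lemma~\ref{lem:light}, the tetrahedron $ABCE$ has obtuse dihedrals on $EA$ and $EB$. By Lemma~\ref{lem:two-obtuse}, at least two of the triangles $AEB$, $AEC$, and $BEC$ are obtuse at $E$.

If $h=0$, Lemma~\ref{lem:light} shows that the tetrahedra stacked on these two triangles both satisfy the hypotheses of Lemma~\ref{lem:cap}, and each contributes a scalene face.

Suppose that $h=1$. If $\angle AEB$ is obtuse, the same argument applies to the tetrahedron stacked on $AEB$. Otherwise $\angle AEC$ and $\angle BEC$ are both obtuse. By convexity, the dihedrals on $EC$ of the tetrahedra stacked on these two triangles sum to less than $\pi$. One of them, say the one on $AEC$, is therefore acute. Lemma~\ref{lem:light}, applied at $A$, supplies the remaining hypotheses of Lemma~\ref{lem:cap} for this tetrahedron.
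\end{proof}

\begin{theorem}\label{thm:count}
If $P$ is a triangulation with $n$ vertices, then every convex realization of $K^2P$ has at least $2n-13$ scalene faces.
\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:face} over the $2n-4$ faces of $P$. By Lemma~\ref{lem:heavy}, the result is at least $2(2n-4)-(2n+5)$.
\end{proof}

\subsection{Realizations with few scalene faces}

A \emph{double cap} on a triangle is a convex polyhedron that has this triangle as its base, and nine other faces arranged as in two rounds of the Kleetope operation. Every acute triangle is the base of arbitrarily low pyramids with isosceles sides, with the apex above its circumcenter, and their base dihedrals are arbitrarily small.

\begin{lemma}\label{lem:double}
Let $ABC$ be a triangle with $CA=CB$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is a double cap on $ABC$ with all nine faces isosceles, whose dihedral angles are less than $\pi/2+\varepsilon$ on $AB$ and less than $\varepsilon$ on $AC$ and $BC$.
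\item[(b)] If $\angle ACB\le\pi/3$, there is a double cap on $ABC$ with at most two scalene faces, whose three base dihedrals are all less than $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $A=(-1,0,0)$, $B=(1,0,0)$, and $C=(0,h,0)$ with $h>0$. For small $t,\delta>0$, let $E=(0,0,t)$ and $X=(0,-t\sin\delta,t\cos\delta)$. The segment $CX$ crosses the interior of $ABE$, so stacking $X$ on this face of $ABCE$ preserves convexity. The three new faces are isosceles because $XA=XB=EA=EB$. The dihedral on $AB$ is $\pi/2+\delta$, and those on $AC$ and $BC$ tend to zero with $t$. The triangles $AEC$ and $BEC$ are acute: the inner products of the edge vectors at their vertices are $1$, $t^2$, and $h^2$. Cover them with low isosceles pyramids.

For (b), scale so that $CA=1$, and let $N$ be the midpoint of $AC$. The point on the axis of symmetry of $ABC$ that is equidistant from $N$ and $C$ lies within $1/(2\sqrt3)$ of $C$. Its distance from $AB$ is therefore at least $1/\sqrt3$, which exceeds $AB/2$. Take $E$ on the axis, slightly closer to $C$ than this point. Then $AEB$ is acute, and the circle through $C$ centered at $E$ crosses the perpendicular bisector of $AC$ transversally, at an interior point of $AEC$ near $N$. Both properties persist, within the tilted triangles, when $E$ is raised slightly above the plane of $ABC$. The points $X$ in space with $XA=XC$ and $XE=EC$ then form a circle that passes perpendicularly through the interior of $AEC$. Stack on $AEC$ a point of this circle just above it; two of the three new faces are isosceles. Treat $BEC$ symmetrically, and cover $AEB$ with a low isosceles pyramid.
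\end{proof}

\begin{theorem}\label{thm:examples}
If $P$ is the tetrahedron or the triangular bipyramid, then $K^2P$ has a convex isosceles realization. If $P$ is a bipyramid with $n\ge8$ vertices, then $K^2P$ has a convex realization with at most $2n-4$ scalene faces.
\end{theorem}

\begin{proof}
Suppose that $P$ has a convex isosceles realization in which the faces have distinct edges as their bases, and each of these edges has an acute dihedral angle. For small $\varepsilon$, gluing the cap of Lemma~\ref{lem:double}(a) to every face preserves convexity and gives an isosceles realization of $K^2P$.

All dihedrals of a regular tetrahedron $ABCD$ are acute. Give its faces $ABC$, $BCD$, $CDA$, $DAB$ the bases $AB$, $BC$, $CD$, $DA$. For the triangular bipyramid, stack a vertex just beyond the center of $ABC$, so that the six original dihedrals stay acute. The new faces have bases $AB$, $BC$, $CA$, and we give $DAB$, $DBC$, $DCA$ the bases $DA$, $DB$, $DC$.

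For $n\ge8$, take a right bipyramid over a regular $(n-2)$-gon, flat enough that its equatorial dihedrals are acute. The apex angles of its faces are less than $2\pi/(n-2)\le\pi/3$. Use cap (a) on the upper faces and cap (b) on the $n-2$ lower faces.
\end{proof}

\subsection{Three iterations are necessary and sufficient}

\begin{theorem}\label{thm:three}
For every polyhedral graph $G$ and every $j\ge3$, each convex realization of $K^jG$ has a scalene face. This is false for $j\le2$, even when $G$ is required to be a triangulation.
\end{theorem}

\begin{proof}
For $j\ge3$, the graph $K^{j-2}G$ is a triangulation with at least eight vertices, and Theorem~\ref{thm:count} applies to it. The tetrahedron is a counterexample for $j=2$ by Theorem~\ref{thm:examples}. For $j\le1$, use a regular tetrahedron with or without low pyramids on its faces.
\end{proof}

\section{Distinct edge lengths}

A scalene face forces three different edge lengths. To force many more, we combine Eppstein's silhouette argument for finding a nearly flat face~\cite{Epp}, which rests on the shortness of cycles in Kleetopes~\cite{MooMos}, with a sequence of nested triangles. Nested triangles have been used in a similar way to control edge lengths in planar drawings~\cite{BorFra}. A \emph{chain} of length $k$ on a face $v_0v_1v_2$ is obtained by stacking $v_{i+3}$ on $v_iv_{i+1}v_{i+2}$ for $i=0,\dots,k-1$.

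\begin{lemma}\label{lem:chain}
Let $P$ be a triangulation, and let $G$ be obtained from $K^5P$ by repeated stacking that includes a chain of length $k$ on every face. Then every convex realization of $G$ has at least $k/2+1$ distinct edge lengths.
\end{lemma}

\begin{proof}
Let $P$ have $n$ vertices. The vertices added by a Kleetope operation on a triangulation are pairwise non-adjacent and can be bypassed in any cycle, so the operation at most doubles the length of the longest cycle. Thus $K^5P$ has $243(2n-4)$ faces and no cycle longer than $32n$. In the induced realization of $K^5P$, choose coordinate axes so that no face normal has a zero coordinate. For each coordinate, the edges across which that coordinate of the normal changes sign form a simple cycle, the silhouette in that direction. The edges of these three cycles border at most $192n<243(2n-4)$ faces. So there is a face $F$ whose normal lies in the same open octant as those of its three neighbors. By Observation~\ref{obs:normals}, the normals of all triangles over $F$ lie in this octant, and any two of them make an acute angle.

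In the chain on $F$, each tetrahedron therefore has three obtuse dihedrals at its apex $v_{i+3}$. By Lemma~\ref{lem:two-obtuse}, two of its face angles there are obtuse. Each of the three new edges is a side of one of these angles, so it is strictly shorter than the longest side of $v_iv_{i+1}v_{i+2}$. Writing $d_i$ for the length of that side, we obtain $d_{i+1}\le d_i$ and $d_{i+2}<d_i$. Hence $d_0,d_2,d_4,\dots$ are distinct, and when $k$ is odd the last edges added are shorter than all of them.
\end{proof}

\begin{theorem}\label{thm:lengths}
For every $n\ge4$ there is an $n$-vertex triangulation whose convex realizations all have at least $n/2000$ distinct edge lengths.
\end{theorem}

\begin{proof}
We may assume that $n>2000$. The fifth Kleetope of the tetrahedron has 488 vertices and 972 faces. Add a chain of length $k=\lfloor(n-488)/972\rfloor$ to each face, stack the remaining vertices arbitrarily, and apply Lemma~\ref{lem:chain}.
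\end{proof}

\section{Non-convex realization of all triangulations}

Eppstein realizes a Kleetope by placing a tall isosceles spike on each face of a convex polyhedron~\cite{Epp}. We also use very long edges, but we arrange them between the layers of a breadth-first search. We first find a planar drawing in which each vertex is equidistant from its neighbors in the preceding layer. We then lift the layers to widely separated heights, so that all edges between two consecutive layers have the same length.

We identify the plane with $\mathbb{C}$, so that $a\cdot b=\operatorname{Re}(\bar ab)$. A convex polygon, listed counterclockwise, is \emph{centered} if it is inscribed in a circle whose center is interior to the polygon. In particular, centered triangles are acute.

\subsection{Drawing one block of a layer}

A \emph{block} is a 2-connected plane graph with all its vertices on the outer face, or a single edge, regarded as a cycle of length two. The labels in the next lemma will be the directions from a tiny block to its neighbors in the preceding layer.

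\begin{lemma}\label{lem:block}
Let $Z$ be a block with counterclockwise outer cycle $b_1\dots b_m$. Let each edge $b_jb_{j+1}$ be labeled by a unit vector $p_j$, so that the labels are not all equal, equal labels are cyclically consecutive, and the distinct labels occur in counterclockwise order. Then each $b_j$ can be placed at a point $q_j$ so that, with $e_j=q_{j+1}-q_j$:
\begin{enumerate}
\item[(i)] every bounded face is a centered polygon, and is isosceles if it is a triangle;
\item[(ii)] each $p_j$ points strictly to the right of $e_j$, and $\sum_j p_j\cdot e_j=0$;
\item[(iii)] if there are only two labels, the interior vertices of the path carrying either label lie strictly to the right of the line from its first vertex to its last; and
\item[(iv)] no three vertices are collinear or form a right triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $b_j$ a \emph{junction} if $p_{j-1}\ne p_j$. For a junction, let $s_j=d_j$ be the midpoint of the counterclockwise arc of the unit circle from $p_{j-1}$ to $p_j$. For any other vertex, let $d_j=p_j$ and choose $s_j$ on the unit circle very near $p_j$, so that all the $s_j$ are distinct and in counterclockwise order. The \emph{guide} of $b_j$ is the ray from $s_j$ in direction $d_j$. If each $s_j$ is close enough to $d_j$, the guides are disjoint, each moves away from the origin, and each stays within $1^\circ$ of $s_j$ as seen from the origin.

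Any placement of the vertices on their guides satisfies (ii) and (iii). Indeed, along the path with label $p$, the function $\det(p,\cdot)$ is bounded above by a negative constant on the first guide, takes increasing constant values close to zero on the intermediate guides, and is bounded below by a positive constant on the last. So $\det(p_j,e_j)>0$. Also $\sum p_j\cdot e_j=\sum(p_{j-1}-p_j)\cdot q_j$, and each term on the right vanishes. When there are two labels, the two junction guides are opposite rays of one line, and every other guide lies on the side of this line to which its label points. This proves (iii), and finishes the proof when $Z$ is a single edge.

We obtain (i) by placing the faces one at a time. The \emph{span} of a directed edge $b_jb_k$ is the counterclockwise angle from $s_j$ to $s_k$, and a guide is \emph{intermediate} if it starts strictly within that arc. Suppose that an edge with span at most $260^\circ$ has been placed, with its ends $u$ and $v$ on their guides at distance at least $r>20$ from the origin. Let $R$ be either the disk with diameter $uv$, or the larger \emph{lens} in which the disks of radius $|u-v|$ centered at $u$ and $v$ intersect. We claim that the intermediate guides meet the interior of $R$ and leave it in order along its boundary arc to the right of $uv$, at distance more than $r/20$ from the origin.
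\begin{itemize}
\item If the span is less than $100^\circ$, the relevant guides lie in a sector of angle at most $102^\circ$, and the segment $uv$ stays at distance more than $r/2$ from the origin. In the part of the sector outside the unit disk, each intermediate guide separates $u$ from $v$. These guides therefore cross the segment in order, from left to right. Being disjoint, they leave $R$ in the same order.
\item Otherwise $uv$ subtends an angle of at least $98^\circ$ at the origin, and an obtuse angle at every point within distance $r/20$ of the origin. These points are interior to $R$, so all guides start inside $R$. They leave it in their cyclic order, and two of them leave at $u$ and $v$.
\end{itemize}
This proves the claim. If the face to the right of $uv$ is a triangle, place its third vertex where its guide leaves the lens. The two longest sides of the triangle are then equal, so it is isosceles and acute. If the face has more sides, place its vertices where their guides leave a disk whose boundary passes through $u$ and $v$ and whose center is slightly to the right of $uv$. By the claim and continuity, this gives a centered polygon. The new edges have smaller spans, so we can continue with the faces beyond them.

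To start the process, if some edge has span in $[100^\circ,260^\circ]$, place its ends far out on their guides and proceed on both of its sides. If not, consider the drawing of $Z$ on the points $s_j$. Its counterclockwise outer edges have spans at most $182^\circ$, and hence less than $100^\circ$. So the origin is interior to a bounded face, whose counterclockwise edges all have spans less than $100^\circ$. This face has at least four sides. Place its vertices where their guides cross a large circle centered at the origin, and proceed outward from it. Since the bounded faces of $Z$ are joined in the pattern of a tree, each vertex is placed exactly once. A sufficiently large starting distance keeps $r>20$ throughout.

For (iv), repeat the construction in the same order, but let each vertex move slightly off its guide, along the circle on which it is being placed. It must avoid finitely many lines, and the circles having two earlier vertices as a diameter. This is possible provided that the center of its own circle is not the midpoint of two earlier vertices. For a lens this holds because the center is itself an earlier vertex, and no three of those are collinear. For a disk we ensure it by avoiding finitely many positions when choosing its center and each of its vertices. Small enough changes preserve everything except the equation in (ii). Under rotation of the whole drawing, $\sum p_j\cdot e_j$ has derivative
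\begin{equation}\label{eq:rotate}
\sum_j p_j\cdot(\ii e_j)=-\sum_j\det(p_j,e_j)<0,
\end{equation}
so a small rotation restores that equation.
\end{proof}

\subsection{Balanced drawings}

A \emph{patch} is a plane graph whose bounded faces are triangles, whose outer face is bounded by a chordless cycle $\Gamma$, and which has at least one interior vertex. The \emph{level} of a vertex is its graph distance from $\Gamma$, and its \emph{parents} are its neighbors of smaller level. An edge from a vertex to a parent is \emph{lateral}. An edge or bounded face is \emph{level} if all its vertices have the same level. Every other bounded face has one level edge and two lateral edges.

A straight-line plane drawing $v\mapsto x_v$ of a patch is \emph{balanced} if its level faces are acute isosceles triangles, and each interior vertex $v$ has a number $\rho_v$ such that
\begin{equation}\label{eq:balance}
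|x_v-x_u|^2=\rho_v\qquad\text{for every parent $u$ of $v$.}
\end{equation}
Consider these equations, together with one equation for each level face stating that two designated sides have equal squared length. The drawing is \emph{regular} if their differentials, with respect to all the $x_v$ and $\rho_v$, are linearly independent. The following two further conditions serve only to keep adjacent faces from being coplanar after lifting. The drawing is \emph{creased} if:
\begin{enumerate}
\item[(a)] whenever two faces share a lateral edge, either their level edges are not parallel, or the faces are $cbb'$ and $cb'b''$, where $c$ and some other vertex are both parents of all three of $b,b',b''$; and
\item[(b)] whenever two level faces share an edge, $\rho_v$ is not an affine function of $x_v$ on their four vertices.
\end{enumerate}

We will check these conditions using a simple algebraic fact. For a family $U=(U_c)$ of complex numbers and a family $p=(p_c)$ of unit complex numbers, both indexed by the vertices of $\Gamma$, write $U(p)=\sum_c\bar p_cU_c$.

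\begin{lemma}\label{lem:generic}
Suppose that $\sum U_c=\sum V_c=0$, that $V\ne0$, and that $U$ is not a real multiple of $V$. Then the set of $p$ for which $U(p)\overline{V(p)}$ is real is nowhere dense.
\end{lemma}

\begin{proof}
Otherwise, by analyticity, this product equals its conjugate for all $p$. Comparing coefficients of $\bar p_cp_a$ gives $U_c\bar V_a=V_c\bar U_a$ for $a\ne c$. Summing over $a\ne c$ gives the same identity for $a=c$. Choose $a$ with $V_a\ne0$. Then $U_a/V_a$ is real and $U=(U_a/V_a)V$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:balanced}
Given a patch, and points $p_c$ $(c\in\Gamma)$ on the unit circle that form a centered polygon, there is a regular creased balanced drawing of the patch in which each $x_c$ is as close as desired to $p_c$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices.

\paragraph{The first layer.}
Let $D$ be the subgraph induced by the vertices of level one. Since $\Gamma$ is chordless, each bounded face touching $\Gamma$ has two lateral edges, and these faces form a cyclic strip. The inner side of the strip is a closed walk around the outer face of $D$ that visits all of $D$. Thus $D$ is connected, and is a single vertex or a union of blocks joined at cut vertices. Each bounded face of $D$ is either a level face or is filled by a smaller patch, whose interior vertices have the same parents as in the whole patch.

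Label each edge of the counterclockwise walk by the third vertex $c\in\Gamma$ of the face on its right, and by the vector $p_c$. The labels advance once around $\Gamma$. The outer edges of a block cannot all have the same label $c$, for their faces would then surround $c$. So each block satisfies the hypotheses of Lemma~\ref{lem:block}. If $Z$ and $Z'$ are different blocks, the walk traverses all of $Z'$ between two consecutive edges of $Z$. It follows that they share at most two labels, and that a cut vertex is a junction in each block containing it.

Draw each block by Lemma~\ref{lem:block}. By induction, approximate each filled face by a regular creased balanced drawing of its patch. Reassemble the block from these drawings and its level faces, fitting them edge to edge by orientation-preserving similarities. For close enough approximations, (iii), (iv), and the inequalities in (ii) still hold. We now fix these drawings as \emph{reference positions} of the blocks, and perturb the points $p_c$ slightly along the unit circle, in a generic way specified below.

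Rotate each block $Z$, with its contents, by an angle $\theta_Z$, and translate the blocks so that they agree at the cut vertices and one chosen vertex of $D$ is at the origin. Let $q_b(\theta)$ be the resulting position of $b\in D$. For a block $Z$ whose edges $b_jb_{j+1}$ have labels $c_j$, put
\[\Phi_Z=\sum_j p_{c_j}\cdot(q_{b_{j+1}}-q_{b_j}).\]
This depends only on $\theta_Z$. By \eqref{eq:rotate} it vanishes, with nonzero derivative, at a small angle $\theta_Z^0$.

\paragraph{Attaching the boundary.}
Shrink the drawing of $D$ and its contents by a factor $\varepsilon$, and set
\[x_b=\varepsilon q_b(\theta),\qquad \rho_b=1+2\varepsilon w_b,\qquad x_c=(1+\varepsilon z_c)p_c\qquad(b\in D,\ c\in\Gamma),\]
with real unknowns $w_b$ and $z_c$. Let $\Lambda$ be the graph of lateral edges between $\Gamma$ and $D$. For an edge $cb$ of $\Lambda$, equation \eqref{eq:balance} becomes
\begin{equation}\label{eq:attach}
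z_c-w_b-p_c\cdot q_b(\theta)+\tfrac{\varepsilon}{2}\,|q_b(\theta)-z_cp_c|^2=0.
\end{equation}
The plane graph $\Lambda$ is connected. It has one bounded face for each block, formed by the block and the triangles on its outer edges. The boundaries of these faces generate its cycle space. Hence a function $g$ on its edges has the form $g(cb)=z_c-w_b$ exactly when $\sum_j\bigl(g(c_jb_{j+1})-g(c_jb_j)\bigr)=0$ for every block. For $g(cb)=p_c\cdot q_b$ this sum is $\Phi_Z$. So when $\varepsilon=0$, the system \eqref{eq:attach} has a solution with $\theta=\theta^0$. Its derivative with respect to $(z,w,\theta)$ is surjective there, since $z$ and $w$ produce all functions whose block sums vanish, and the angles change the block sums independently. By the implicit function theorem there are solutions for all small $\varepsilon>0$, tending to this one, at which the derivative is still surjective.

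For small $\varepsilon$, all triangles are correctly oriented. For those with an edge on $\Gamma$ this holds because the polygon of the $p_c$ is centered, for the other triangles of the strip it holds by (ii), and for the rest it holds by construction. A map of a triangulated disk that is affine, nondegenerate, and orientation-preserving on each triangle, and takes the boundary bijectively to a convex polygon, is injective~\cite[Theorem~1]{Lip}. We therefore have a balanced drawing.

\paragraph{Regularity.}
We must realize any prescribed first-order changes in the equations. The equations other than those of $\Lambda$ fall into groups, one for each bounded face of $D$. Each group can be handled separately, by induction or because it is the single equation of a level face. Infinitesimal similarities preserve the equations of a group, and can give arbitrary velocities to any two of its vertices. Since the faces and bridges of $D$ are joined in a tree pattern along single edges and vertices, we can add such similarities to make the separate variations agree. Finally, varying $(z,w,\theta)$ produces the required changes in the equations of $\Lambda$ without affecting the others.

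\paragraph{Creases.}
By induction, we need only check (a) in the strip and (b) in $D$. For a block $Z$, let $e_j$ denote its edge vectors in the reference position, and let $E_c$ be the sum of those with label $c$. Then $\sum E_c=0$. By (ii), $E(p)\ne0$, and $E_c\ne0$ exactly when $c$ is a label of $Z$. Write $\omega=\exp(\ii\theta_Z)$. At $\varepsilon=0$ we have $\operatorname{Re}(\omega E(p))=\Phi_Z=0$, so $\omega$ is a real multiple of $\ii/E(p)$. Thus an edge with reference vector $e$ has limiting direction $\pm\ii e/E(p)$.

The arguments below involve finitely many pairs $U,V$, which depend only on the reference positions. By Lemma~\ref{lem:generic}, we can choose the perturbation of $p$ so that, for each pair, $U(p)/V(p)$ is real only if $U$ is a real multiple of $V$.

For (a), suppose that the level edges of two consecutive faces of the strip are parallel in the limit. They are not both edges of the strictly convex polygon $\Gamma$, and by (iv) they are not both in the same block. Two cases remain.
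\begin{itemize}
\item One is an edge $cc'$ of $\Gamma$, and the other is an edge $e$ of a block, the first or last with label $c$. Take $U=E/(\ii e)$, and let $V_c=1$, $V_{c'}=-1$, with all other entries zero. Parallelism says that $U(p)/V(p)$ is real. Then $U_c$ is real, so $E_c$ is perpendicular to $e$. These are vectors of two segments between vertices of the block with a common endpoint, contradicting (iv).
\item They are consecutive edges $e,e'$ of the walk, with the same label $c$, in different blocks $Z,Z'$. Then $e$ is the last edge with label $c$ in $Z$, and $e'$ is the first in $Z'$. Taking $U=E/e$ and $V=E'/e'$, where $E'$ belongs to $Z'$, parallelism implies that $U$ is a real multiple of $V$. So the blocks have the same labels, and therefore exactly two, $c$ and $c'$. After the limiting rotations, $e$ is parallel to $e'$ and $E_c$ is parallel to $E'_c$, and all four vectors have $p_c$ on their right. Hence $e/E_c$ is a positive multiple of $e'/E'_c$. By (iii), the first has positive imaginary part unless $e$ is the only edge of $Z$ with label $c$, and the second has negative imaginary part unless the same holds for $e'$ in $Z'$. So both are the only such edges. Their endpoints are then junctions, adjacent to both $c$ and $c'$, which is the alternative allowed in (a).
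\end{itemize}

For (b), the two level faces lie in one block, with outer cycle $b_1\dots b_m$. Let $(\lambda_j)$ be a nonzero affine dependence among their four vertices, extended by zero to the rest of the block. It is unaffected by similarities, and we must show that $\sum\lambda_j\rho_{b_j}\ne0$. Choose real numbers $\mu_j$ with $\mu_{j-1}-\mu_j=\lambda_j$, and let $U_c$ be the sum of $\mu_je_j$ over the edges with label $c$. Summation by parts gives $\sum U_c=0$. By \eqref{eq:balance}, the quantity $\rho_b-|x_b|^2$ changes by $-2\varepsilon\,x_{c_j}\cdot(\omega e_j)$ along the edge $b_jb_{j+1}$. Summing these changes with weights $1$, and then with weights $\mu_j$, gives
\[\sum_c x_c\cdot(\omega E_c)=0,\qquad
\sum_j\lambda_j\rho_{b_j}=\sum_j\lambda_j|x_{b_j}|^2-2\varepsilon\sum_c x_c\cdot(\omega U_c).\]
The sum $\sum\lambda_j|x_{b_j}|^2$ is $O(\varepsilon^2)$. It is nonzero, because two acute triangles on opposite sides of a common edge cannot have the same circumcircle. If $U$ is a real multiple of $E$, the last sum vanishes exactly and we are done. Otherwise $U(p)/E(p)$ is not real, so the last sum has a nonzero limit, and its term dominates for small $\varepsilon$.
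\end{proof}

\subsection{Lifting the drawing}

\begin{theorem}\label{thm:nonconvex}
Every triangulation is the graph of a non-self-crossing polyhedron in which all faces are isosceles triangles and no two adjacent faces are coplanar.
\end{theorem}

\begin{proof}
We may assume that the triangulation is not the tetrahedron. It has a vertex $o$ whose neighbors form a chordless cycle $\Gamma$: take any vertex if there is no separating triangle, and otherwise take a vertex inside an innermost separating triangle. Deleting $o$ leaves a patch with boundary $\Gamma$ and with levels $0,\dots,k$. By Lemma~\ref{lem:balanced}, it has a regular creased balanced drawing in which $\Gamma$ is strictly convex and surrounds the origin. Regard $o$ as the parent of every $c\in\Gamma$, fix $x_o=0$ and $\rho_o=0$, and add the equations $|x_c|^2=\rho_c$. Each has a new unknown $\rho_c$, so the differentials remain independent.

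For a new small parameter $\varepsilon>0$, let $L_j=\varepsilon^{j-k-1}$ and $H_j=L_0+\dots+L_j$. Place $o$ at the origin of $\mathbb{R}^3$, and place each vertex $v$ of level $j$ at
\[\Bigl(x_v,\ H_j-\frac{\rho_v}{2L_j}\Bigr).\]
The edge from $v$ to a parent $u$ has length $L_j$ exactly when
\[|x_v-x_u|^2-\rho_v+\varepsilon\rho_u+\Bigl(\frac{\varepsilon\rho_u-\rho_v}{2L_j}\Bigr)^2=0.\]
Impose these equations, and require the two designated sides of each level face to have equal squared lengths in space. The resulting system is polynomial in $\varepsilon$, and at $\varepsilon=0$ it is the system satisfied by the balanced drawing. By regularity and the implicit function theorem, it has solutions $(x,\rho)$ for small $\varepsilon>0$ that tend to that drawing. In these solutions every level face is isosceles, and every other face has two sides of the same length $L_j$.

For small $\varepsilon$, the faces of the patch project to a plane drawing, so they do not cross each other. If all heights are divided by $L_0$, then all vertices other than $o$ tend to height one. It follows that the plane of each face at $o$ has all remaining vertices strictly on one side. Such a face meets other faces only in shared edges and vertices, and is coplanar with none of them. Thus the surface does not cross itself.

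It remains to show that adjacent faces of the patch are not coplanar when $\varepsilon$ is small. Suppose first that they share a lateral edge between levels $j-1$ and $j$. After subtracting $H_{j-1}$ and dividing by $L_j$, the heights of their vertices tend to zero or one. The limiting triangles can be coplanar only if their level edges are parallel. By (a), this leaves only the case of faces $cbb'$ and $cb'b''$ in which $b,b',b''$ have a second common parent $c'$. These three vertices are all at distance $L_j$ from both $c$ and $c'$. So they lie on a circle in the plane bisecting $cc'$, and they span this plane, which does not contain $c$.

Finally, suppose that the faces share a level edge at level $j$, and measure heights from $H_j$. The ends of this edge have heights tending to zero, and the other two vertices project to opposite sides of it. If the faces were coplanar for arbitrarily small $\varepsilon$, a combination of the heights of these two vertices, with coefficients having positive limits, would tend to zero. A vertex of level $j-1$ has height $-L_j+o(1)$, and one of level $j+1$ has height $L_{j+1}+o(1)$. Both are unbounded, and $L_{j+1}=\varepsilon L_j$, so both vertices must have level $j$. The four heights are then $-\rho_v/(2L_j)$, and coplanarity contradicts (b).
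\end{proof}

\section{Conclusions and open problems}

Three iterations of the Kleetope operation are exactly what is needed to rule out convex isosceles realizations for all starting graphs, and convexity is essential to any result of this kind. For two iterations, the only undecided triangulations are the octahedron and the other triangulation with six vertices. For either of them, our count shows that an isosceles realization of $K^2P$ would need at least four vertices of $P$ with three heavy corners each. Can this happen? What is the smallest triangulation with no convex isosceles realization?

We have not tried to optimize the constant in Theorem~\ref{thm:lengths}, and it would be interesting to know what fraction of the edges can be forced to have distinct lengths. The non-convex version of Eppstein's question on edge lengths also remains open. The polyhedra of Theorem~\ref{thm:nonconvex} use a new length for each layer, and we do not know whether a bounded number of lengths would suffice.

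\end{document}
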